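# Uniqueness of periodic orbits and ordering of gravitational wave frequencies for Euler–Heisenberg black holes in perfect fluid dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a zoom–whirl label identifies a single periodic orbit around an Euler–Heisenberg (EH) black hole in perfect fluid dark matter (PFDM). The results hold at every eccentricity and for every EH coupling $a\ge0$, in an explicit range of charges. For dark matter parameter $\alpha\ge0$, we prove that the rational parameter $q$ increases strictly with energy, which gives the complete list of periodic orbits at each angular momentum. We also prove that $q$ decreases strictly with angular momentum, on all bound orbits if $\alpha=0$ and in an explicit energy range if $0<\alpha\le M/10$. Uniqueness at fixed energy fails for some weakly bound orbits when $\alpha>0$ is small. Both kinds of uniqueness fail for every $-M\le\alpha<0$, although the potential has a single well. Finally, for an explicit class of orbits with fixed label and angular momentum, the EH correction strictly lowers the peak carrier frequency of the kludge waveform.

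## I. Introduction

Bound orbits near a black hole are organized by the periodic ones. Levin and Perez-Giz [1] label each periodic orbit by a rational number $q=w+v/z$, built from its zoom, whirl and vertex numbers. In practice one fixes the angular momentum $L$ or the energy $E$, solves for the other constant, and inserts the trajectory into a kludge waveform [2]. This procedure presumes that the solution is unique.

Gogoi, Bora and Övgün [3] applied it numerically to the EH–PFDM black hole of Ref. [4]. For sample parameters they found that $q$ decreases with $L$, and they reported that the EH term strengthens the high-frequency part of the signal. Later numerical work covers PFDM with string clouds, Bardeen cores, rotation and a cosmological constant [5–8]. For a related EH metric without dark matter, Huang, Qiao and Tao [9] observed that $q$ is monotonic in both constants and identified the circular limit as its lower bound. Periodic orbits of Schwarzschild and Reissner–Nordström (RN) have been charted with elliptic functions [10,11]. Repeated labels are known in potentials with two wells [12].

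Rigorous results are fewer. Monotonicity of the apsidal angle is known for Newtonian power laws [13,14], and we follow Rojas [14] in treating this angle as the period of an oscillator. Boscaggin, Dambrosio and Feltrin [15] showed that $\partial_Lq\ne0$ is the isoenergetic nondegeneracy condition of KAM theory. They verified it for Schwarzschild with $25/27<E^2<1$ and a dense set of $L$.

Our purpose is to prove monotonicity over whole parameter ranges of the EH–PFDM family and to show where it breaks down. The dependence on $E$ rests on a criterion of Schaaf [16]. The dependence on $L$ and on the couplings follows from a comparison inequality derived below.

Section II fixes the geometry. Section III treats the potential, the orbital thresholds and the periodic orbits. Section IV treats the radiation, and Sec. V concludes. We use geometrized units with $M=1$.

## II. The EH–PFDM Black Hole

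### A. Metric

The line element is $ds^2=-g\,dt^2+dr^2/g+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with [4]

$$g(r)=1-\frac2r+\frac{Q^2}{r^2}-\frac{b}{r^6}+\frac{\alpha}{r}\ln\frac r{|\alpha|},\qquad b=\frac{aQ^4}{20}.\tag{1}$$

Put $u=1/r$, $f(u)=g(r)$ and

$$y=\alpha u,\qquad x=2u+y\ln|y|,\qquad \mu=Q^2u^2,\qquad \beta=bu^6 .$$

Then $f=1-x+\mu-\beta$ and $ux'=x+y$. Primes denote $u$-derivatives, except on $g$. We also define

$$F=-uf'=x+y-2\mu+6\beta,\qquad G=2f-F=2-3x-y+4\mu-8\beta .\tag{2}$$

### B. Parameter ranges and limiting cases

Throughout, $a\ge0$ is arbitrary. We treat three cases, each with an auxiliary constant $u_0$.

| Case | Dark matter | Charge | $u_0$ |
|---|---|---|---|
| (P) | $\alpha>0$ | $Q^2\le1/4$ | $0.52$ |
| (Z) | $\alpha=0$ | $Q^2\le1$ | $0.5$ |
| (N) | $-1\le\alpha<0$ | $Q^2\le1/4$ | $0.36$ |

Case (P) has the sign of $\alpha$ used in Ref. [3]. Case (Z) includes Schwarzschild and all RN black holes. In case (N) the dark matter density $-\alpha/8\pi r^3$ is positive.

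Elementary maximization gives, for $y>0$ and real $k$,

$$-y(\ln y+k)\le e^{-1-k},\qquad -y(\ln y+k)\le2e^{-1-k/2}\sqrt y .\tag{3}$$

In each case $f(0)=1$ and $f(1)\le0$. The exterior is therefore $0<u<u_h$, where $u_h\le1$ is the first zero of $f$. The following bounds hold there.

- In (P), Eq. (3) gives $f<1.4$ and $G<2.8-6u+u^2$.
- In (Z), $f<1$ and $G\le2(1-u)(1-2u)$.
- In (N), $f\le1-2u+u^2/4<1$. Hence $u_h<0.54<e^{-1/3}$ and $G\le2-6u+u^2$.

Thus $G\le0$ at every exterior point with $u\ge u_0$.

## III. Particle Orbits

Equatorial timelike geodesics obey $\dot t=E/g$, $\dot\phi=L/r^2$ and $\dot r^2=E^2-V_{\rm eff}$, with $V_{\rm eff}=g(1+L^2/r^2)$. Take $E,L>0$ and set $\lambda=1/L^2$, $\sigma=\lambda/u^2$ and $\mathcal E=\lambda E^2$. Then

$$\Big(\frac{du}{d\phi}\Big)^2=R(u)\equiv\mathcal E-W(u),\qquad W=(\lambda+u^2)f=\lambda V_{\rm eff}.\tag{4}$$

A *bound orbit* oscillates between two simple exterior zeros $u_a<u_p$ of $R$, the apoapsis and the periapsis. Orbits are counted up to isometries. A *well* is an exterior local minimum of $W$.

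Differentiation gives

$$
\begin{aligned}
W'&=u(G-\sigma F),\\
W''&=2-6x-5y+12\mu-56\beta-\sigma(y-2\mu+30\beta)\\
&=2f-4F-(1+\sigma)(y-2\mu+30\beta),\\
uW'''&=-6x-11y+24\mu-336\beta+\sigma(y-120\beta),\\
u^2W''''&=-6y+24\mu-1680\beta-\sigma(2y+360\beta).
\end{aligned}\tag{5}
$$

Since $F+G=2f>0$, the inequality $W'\ge0$ forces $G>0$. All critical points and bound orbits therefore lie in $u<u_0$. At a critical point, $F>0$, $\lambda=u^2G/F$ and $V_{\rm eff}=2f^2/G$.

**Lemma 1.** If a well exists, then $\lambda<2$. In case (Z), $\lambda\le1/8$.

*Proof.* Evaluate all quantities at the well. In (Z),
$$\lambda\le \frac{u(1-3u+2Q^2u^2)}{1-Q^2u}\le u(1-2u)\le\frac18 .$$
In (N), $|y|<1/e$ gives $F\ge2u-u^2/2>u$. Since $G<2$, we get $\lambda<2u<2$.

In (P), suppose $\lambda\ge2$. Then $F=G/\sigma\le1.4u^2$, and $W''\ge0$ gives $y\le2\mu+2f/\sigma\le1.9u^2$. Equation (3) with $k=1$ now gives $F\ge2u-0.62u-u^2/2$. Hence $1.9u\ge1.38$, which contradicts $u<0.52$. ∎

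**Lemma 2.** Let $\lambda\ge0$ obey the bounds of Lemma 1, and let $0<u<u_0$.

1. In (Z) and (N), $W'''<0$. In (P), $W''''\ge0$ implies $W'''<0$.
2. In (P) and (Z), $S\equiv5W'''^2-3W''W''''$ is positive wherever $W''>0$.

*Proof.* In (N), $|y|\le u$ and $6\ln|y|+11<4.9$. Therefore $-W'''\ge12-4.9-6u>0$.

In (Z), $-W'''\ge12(1-2Q^2u)>0$. For part 2 we may assume $W''''>0$. The coupling $b$ lowers each of $W''$, $W'''$ and $W''''$, so
$$S\ge S|_{b=0}=144\left[\tfrac72(1-2Q^2u)^2+\tfrac32-Q^2-\lambda Q^4\right]>0 .$$

In (P), there is nothing to prove where $W''''<0$. Where $W''''\ge0$, Eq. (5) gives $\sigma y\le12\mu-3y$. It follows that $y\le4\mu\le u^2$ and $-uW'''\ge6x+14y-36\mu$. Whenever $y\le4\mu$, Eq. (3) with $k=7/3$ gives

$$6x+14y-36\mu\ge u\,(12-12e^{-13/6}-9u)>5.9u .\tag{6}$$

Thus $W'''<-5.9$. Also $6x+5y-12\mu>5.9u-12\mu>0$, so $W''\le2+2\lambda Q^2\le3$. With $W''''\le24Q^2\le6$, we obtain $S>5(5.9)^2-54>0$. ∎

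Suppose now that a well exists. By part 1, $W'''$ vanishes at most once, passing from positive to negative. The set where $W''>0$ is therefore an interval, and $W''<0$ outside its closure. This has three consequences.

- The well $u_c$ is unique, and $W''(u_c)>0$.
- Since $W(u_h)=0$, there is exactly one critical point $u_+>u_c$. It is a nondegenerate maximum.
- In (P), $W'\to+\infty$ as $u\to0$, so there is exactly one critical point $u_-<u_c$, also a nondegenerate maximum. In (Z) and (N) there is none, and we put $u_-=0$.

Let $E_j^2=W(u_j)/\lambda$ for $j=c,\pm$. There is exactly one bound orbit for each energy in the range

$$E_c<E<E_{\max}\equiv\min(E_-,E_+),\tag{7}$$

and there are no others with this $L$.

### A. Marginally bound orbits

In (Z) and (N), $E_-=1$. The function $r^2(1-g)/g$ is positive and diverges at both ends of the exterior. Its minimum is $L_{\rm MBO}^2$. At this angular momentum $V_{\rm eff}\le1$, with equality at a finite radius and at infinity. A well therefore exists, and $E_+=1$.

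In (P), $W$ increases on $(0,u_-)$, so $E_->1$. The condition $E_+=1$ still defines $L_{\rm MBO}$, but $E=1$ is no longer the limit of bound motion.

### B. Innermost stable circular orbits

**Lemma 3.** The values of $L$ that admit a well form an open interval, possibly empty in (P). For fixed $E$, the values of $L$ that admit a bound orbit also form an interval.

*Proof.* Openness follows from $W''(u_c)>0$. Suppose wells exist for $\lambda_1<\lambda_2$, and let $\lambda_1<\lambda<\lambda_2$. Since $f'<0$ at critical points, $W_\lambda'$ is negative at those of $W_{\lambda_1}$ and positive at those of $W_{\lambda_2}$. In (Z) and (N), $W'_\lambda<0$ near $u=0$, so $W_\lambda$ has a well.

In (P), $W_\lambda$ has a well unless all critical points of $W_{\lambda_2}$ lie to the left of all those of $W_{\lambda_1}$. Suppose they do. By Rolle's theorem, each $W'''_{\lambda_i}$ has its zero between its own $u_-$ and $u_+$. At the zero $\bar u$ of $W'''_{\lambda_1}$ we then have $W'''_{\lambda_2}(\bar u)<0$.

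For $\lambda=0$, Eq. (5) reads $-uW_0'''=6F+5y-12\mu+300\beta$. This is positive wherever $F>0$: directly if $y>4\mu$, and by Eq. (6) otherwise. Hence $W_0'''<0$ at the point $u_-(\lambda_1)$, and by Lemma 2 also at $\bar u$. Since $W'''_\lambda$ is affine in $\lambda$, we get $W'''_{\lambda_1}(\bar u)<0$, a contradiction.

Finally, $dE_j^2/dL=2Lu_j^2f(u_j)$. Both ends of the range (7) are thus nondecreasing in $L$, which proves the second claim. ∎

Stable circular orbits therefore form a single band, which starts at $L_{\rm ISCO}$. On a circular orbit, Eq. (5) reduces to the standard expression

$$\tfrac12W''=3g-2rg'+rgg''/g' ,\tag{8}$$

which vanishes at the ISCO. This replaces Eq. (23) of the arXiv version of Ref. [3], which gives $r=M$ for Schwarzschild.

### C. Periodic orbits at fixed angular momentum

The rational parameter is

$$q=\frac{\Delta\phi}{2\pi}-1,\qquad \Delta\phi=2\int_{u_a}^{u_p}\frac{du}{\sqrt R}.\tag{9}$$

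An orbit is periodic when $q$ is rational, and we call that value its *label*. Negative labels describe retrograde precession. The angle $\Delta\phi$ depends smoothly on parameters while the turning points are simple. By Fatou's lemma it diverges when a turning point tends to a multiple zero while the interval keeps positive length.

**Theorem 1.**

(a) In (P) and (Z), $\partial q/\partial E>0$ on every bound orbit. For each $L$ with a well, there is exactly one periodic orbit for each rational $q$ with
$$\sqrt{2/W''(u_c)}-1<q<q_{\max},$$
and none for any other label. Here $q_{\max}=\infty$, except in (Z) with $L>L_{\rm MBO}$, where it is the finite value of (9) at $E=1$.

(b) In (N), for every $L$ slightly above $L_{\rm MBO}$, all labels in some open interval occur at two or more energies.

*Proof.* Put $U=W-W(u_c)$ and $\eta=\mathcal E-W(u_c)$. In the smooth coordinate $\xi={\rm sgn}(u-u_c)\sqrt U$,

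$$\Delta\phi=2\int_{-\pi/2}^{\pi/2}\frac{du}{d\xi}\big(\sqrt\eta\sin\vartheta\big)\,d\vartheta ,\qquad \frac{du}{d\xi}=\frac{2\xi}{W'} .$$

This is smooth in $(\eta,\lambda)$ down to $\eta=0$, where it equals $2\pi\sqrt{2/W''(u_c)}$. Differentiating gives the formula of Chow and Wang [17],

$$\eta\,\partial_\eta\Delta\phi=\int_{u_a}^{u_p}\frac{W'^2-2UW''}{W'^2}\,\frac{du}{\sqrt R}.\tag{10}$$

(a) Lemma 2 supplies the hypothesis of Schaaf's criterion [16]. We include a proof of the criterion in the form needed. Define
$$\gamma=-\frac{W'''(u_c)}{3W''(u_c)^2},\quad K=1-\gamma W',\quad J=KW'''+3\gamma W''^2,\quad H=KW'^2-2UW''.$$
Since $\int W'R^{-1/2}du=0$, the numerator in (10) may be replaced by $H$. At $u_c$ we have $K=1$ and $J=H=0$. Where $W''>0$ and $K>0$, direct differentiation gives

$$\Big(\frac{J}{W''^{5/3}}\Big)'=-\frac{KS}{3W''^{8/3}},\qquad \Big(\frac{W''}{K^3}\Big)'=\frac J{K^4},\qquad \Big(\frac H{W''}\Big)'=-\frac{W'^2J}{W''^2}.\tag{11}$$

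Take the largest subinterval of the orbit around $u_c$ on which both inequalities hold. The first identity shows that $J$ has the sign of $u_c-u$ there. The second then gives $W''\le W''(u_c)K^3$, so $K$ cannot reach zero while $W''>0$. The third gives $H>0$ for $u\ne u_c$.

On the rest of the orbit $W''\le0$. Moving away from $u_c$ there, $W'$ keeps its sign and $|W'|$ decreases. Hence $K\ge0$ and $H\ge0$. The integral (10) is therefore positive.

The upper limit of $q$ is infinite when $E_{\max}$ belongs to a maximum of $W$. In the remaining case both turning points stay simple at $E=1$, and the limit is finite.

(b) At $L=L_{\rm MBO}$, $q\to\infty$ as $E\to1$. We can therefore choose $E_1<E_2<1$ with $q(E_1)<q(E_2)$. This inequality persists for slightly larger $L$, where $E_+>1$.

Fix such an $L$ and let $E\to1$, so that $u_a\to0$. As $u\to0$, $U$ tends to a positive constant, and
$$W'\sim\lambda|\alpha|\ln u,\qquad W''\sim\frac{\lambda|\alpha|}{u},\qquad R\le\lambda-W\sim\lambda|\alpha|\,u|\ln u| .$$
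For $u_a<u<\delta$, the integrand of (10) is thus at most $-Cu^{-3/2}|\ln u|^{-5/2}$, with $C,\delta>0$ independent of $E$. The rest of the integral stays bounded, because the periapsis stays simple. Hence $\partial_Eq\to-\infty$.

It follows that $q$ has an interior maximum on $(E_1,1)$. Every value slightly below this maximum is attained at least twice. ∎

In (P), the theorem covers orbits with $E>1$. When $E_-<E_+$, the orbits with large $q$ perform their whirls at apoapsis. Neither family lies in the window $L\le L_{\rm MBO}$ of Ref. [3].

### D. Periodic orbits at fixed energy

For a smooth function $\psi$, let $\Lambda(\psi)$ be the first variation of $\Delta\phi$ under $R\to R+\varepsilon\psi$. This functional is linear. Translation invariance of (9) gives $\Lambda(W')=0$, and Theorem 1(a) states that $\Lambda(1)>0$.

**Lemma 4 (comparison).** Suppose $W'''<0$ on $[u_a,u_p]$, and $\psi$ is convex and strictly increasing there. Then

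$$\Lambda(\psi)>\psi(u_p)\,\Lambda(1).\tag{12}$$

*Proof.* A perturbation that vanishes at both turning points leaves them fixed, so (9) can be differentiated under the integral. For any $\psi$, let $\ell_\psi$ be the affine function that agrees with it at the turning points. Linearity gives

$$\Lambda(\psi)=A_a\psi(u_a)+A_p\psi(u_p)+\int_{u_a}^{u_p}\frac{\ell_\psi-\psi}{R^{3/2}}\,du ,\tag{13}$$

where $A_a$ and $A_p$ do not depend on $\psi$, and $A_a+A_p=\Lambda(1)$.

The integral (9) is also invariant under $R(u)\to k^{-2}R\big(u_p+k(u-u_p)\big)$. Hence $\Lambda(N)=0$ for $N=(u-u_p)R'-2R$. Now $N(u_p)=0$ and $N(u_a)<0$, while $N''=(u_p-u)W'''<0$ inside the orbit. The integral in (13) is therefore negative for $N$, which forces $A_a<0$.

For convex $\psi$ the integral is nonnegative. Since $A_a\psi(u_a)>A_a\psi(u_p)$, the claim follows. ∎

We call a bound orbit an *inner orbit* if it belongs to case (Z), or to case (P) with $\alpha\le0.1$ and $r_a\le7/\sqrt\alpha$. For $\alpha=0.01$ this allows apoapses up to $70M$.

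**Lemma 5.** On an inner orbit $W'''<0$, and $\psi=E^2-f-cW'$ is convex and strictly increasing. Here $c=3/4$ in (Z) and $c=1/2$ in (P).

*Proof.* In both cases $\psi'=F/u-cW''$ and $\psi''\ge-2Q^2-cW'''$.

In (Z), the periapsis satisfies $G>\sigma F$ and $f(1+1/\sigma)=E^2<1$, so $G>2f^2$. Setting $b=0$ can only increase $G-2f^2$. Therefore, at $u_p$,
$$0<u-4u^2+4u\mu-\mu^2\le u(1-u)(1-3u+u^2).$$
This gives $u_p<5/13$. On the orbit, $-W'''>36/13$ and hence $\psi''>0$. With $\lambda\le1/8$ we also get $\psi'\ge\frac5{16}+7u-9u^2>0$.

In (P), let $\sqrt\alpha/7\le u\le u_0$ and $0\le k\le2$. Then
$$\frac{x+ky}{u}\ge2-\alpha\left(\ln7-\tfrac32\ln\alpha-k\right)\ge1.46+\frac k{10},$$
because the subtracted term increases with $\alpha$ on $(0,0.1]$. Taking $k=1$ and $k=1/3$ gives
$$\frac Fu\ge1.56-\frac u2,\qquad G\le2-4.48u+u^2\le\Big(1.56-\frac u2\Big)(1.3-2.45u).$$
At $u_c$ these imply $\lambda\le u(1.3-2.45u)<0.175$. Taking $k=11/6$ then gives
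$$-W'''\ge9.86-6u-0.175\,\alpha/u^2>1 .$$
The last step holds because the middle expression is concave in $u$ and exceeds 1 at both ends of the range. Thus $\psi''>0$. Finally, $k=5/6$ gives $W''\le2.09-9.26u+3u^2$, so $\psi'\ge0.51+4.13u-1.5u^2>0$. ∎

**Theorem 2.**

(a) On every inner orbit, $\partial q/\partial L<0$. At fixed $E$, each label occurs at most once in (Z). The same holds in (P) if

$$\alpha\le0.1,\qquad 1-E^2\ge0.3\sqrt\alpha .\tag{14}$$

(b) In (N), there are energies $E<1$ at which all labels in some open interval occur for two or more values of $L$. The same is true in (P), for fixed $Q$ and $a$ and all sufficiently small $\alpha$.

*Proof.* (a) At fixed $E$, $\partial_\lambda R=E^2-f$. The function $\psi$ of Lemma 5 satisfies $\psi(u_p)>\psi(u_a)>0$, since $E^2>f(u_a)$ and $W'(u_a)<0$. Lemma 4 gives
$$\partial_\lambda\Delta\phi=\Lambda(E^2-f)=\Lambda(\psi)>\psi(u_p)\Lambda(1)>0 .$$

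Uniqueness follows from Lemma 3 once we show that (14) makes every bound orbit an inner orbit. At $u_c$ we have $1+\sigma=2f/F$, so $W''>0$ implies $y-2\mu+30\beta<F$. This means $24\beta<x<2u$. Since $\beta/u$ is nondecreasing, $\beta<u/12$ also holds at $u_a$. Hence $E^2>f(u_a)>1-\frac{25}{12}u_a$, and (14) gives $u_a>0.144\sqrt\alpha>\sqrt\alpha/7$.

(b) Near $u_c$, Eq. (11) gives $H=S(u_c)(u-u_c)^4/12+O\big((u-u_c)^5\big)$, whatever the sign of $S$. Equation (10) then yields
$$\Delta\phi=2\pi\sqrt{\frac2{W''}}\left[1+\frac{S\,\eta}{24W''^3}+O(\eta^2)\right],$$
with coefficients evaluated at $u_c$. At fixed $E$ and $\eta=0$, we have $\partial_\lambda\eta=u^2f/\lambda$ and $\partial_\lambda u_c=-f'/W''$. In the circular limit, therefore,

$$D\equiv24W''^3\,\lambda\,\partial_\lambda\ln\Delta\phi=-12\lambda f''W''^2+12\lambda f'W''W'''+u^2fS .\tag{15}$$

Put $s=\sigma y=yG/F$ and consider two families of circular orbits.

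- In (N), let $u\to0$. Then $s\sim-2/|\ln u|$ and $E<1$.
- In (P), take $y=e^{3/2-2/\alpha}$ and let $\alpha\to0$. Then $x=3y/2$, $s\to4/5$ and $E^2=1-y/4+o(y)<1$.

In both families $x,y=o(s)$ and $\mu,\beta=o(y)$. Up to factors $1+o(1)$, Eqs. (2) and (5) give
$$\lambda f'=-2u,\quad \lambda f''=-s,\quad W''=2-s,\quad uW'''=s,\quad u^2W''''=-2s .$$
These orbits are stable, and

$$D=s\big[(3-4s)(4-3s)+o(1)\big]<0 .\tag{16}$$

Thus $q$ initially decreases when $L$ is lowered from its circular value at fixed $E$.

As $L$ is lowered further, $[u_a,u_p]$ expands. It stays away from $u=0$ because $f(u_a)<E^2<1$. It stays away from the horizon because $f(u_p)=E^2/(1+L^2u_p^2)$. Lemma 1 gives $L^2>1/2$, so the family must end with a turning point becoming a multiple zero, where $q\to\infty$. Hence $q$ has an interior minimum, and every value slightly above it is attained at least twice. ∎

For $\alpha=0.01$, condition (14) covers all $E\le0.984$, including the energies sampled in Ref. [3]. Part (b) shows that the decrease of $q$ with $L$ seen there does not extend to all energies.

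In case (Z), part (a) removes both restrictions in the nondegeneracy result of Ref. [15]. The condition holds for every bound orbit of Schwarzschild, RN and EH black holes with $|Q|\le M$.

## IV. Kludge Gravitational Wave Radiation from Periodic Orbits

For a body of mass $m$ seen face-on at distance $D_L$, the quadrupole kludge [2] gives

$$h_++ih_\times=\frac m{D_L}\frac{d^2}{dt^2}\left(r^2e^{2i\phi}\right).\tag{17}$$

The signal is a modulated carrier $e^{2i\phi}$, whose angular frequency is $2\Omega$ with $\Omega=d\phi/dt=u^2f/\sqrt{\mathcal E}$. On the orbit $f\le\mathcal E/(\lambda+u^2)$, with equality at the turning points. The carrier frequency therefore peaks at periapsis, where

$$\Omega_p=\frac{\sqrt{\mathcal E}\,u_p^2}{\lambda+u_p^2}.\tag{18}$$

By Theorem 1(a), a periodic orbit can be followed unambiguously as one coupling changes, with its label and $L$ held fixed.

**Theorem 3.** Follow an inner periodic orbit in this way.

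(a) If $Q\ne0$, then
$$\frac{dE}{da}<0,\qquad\frac{dr_p}{da}>0,\qquad\frac{dr_a}{da}<0,\qquad\frac{d\Omega_p}{da}<0 .$$

(b) If $aQ^2\le9$, the four derivatives with respect to $Q^2$ have signs opposite to those in (a).

(c) If $\alpha>0$ and $r^2\le L^2[6\ln(r/\alpha)-11]$ along the orbit, the derivatives with respect to $\alpha$ also have signs opposite to those in (a).

*Proof.* (a) The function $\chi=-\partial_bW=u^6(\lambda+u^2)$ is positive, increasing and convex. Keeping $q$ fixed requires $\Lambda(\chi)+\Lambda(1)\,d\mathcal E/db=0$. Lemmas 4 and 5 give
$$\frac{d\mathcal E}{db}<-\chi(u_p)<0 .$$
The total variation of $R$, which is $\chi+d\mathcal E/db$, is therefore negative at both turning points. So $u_p$ decreases and $u_a$ increases. Equation (18) increases with both $\mathcal E$ and $u_p$, so $\Omega_p$ decreases.

The same argument gives the opposite signs for any parameter whose derivative of $W$ is positive, increasing and convex. We check this in the two remaining cases.

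(b) Here $\partial_{Q^2}W=(\lambda+u^2)(u^2-aQ^2u^6/10)$. Both factors have the three properties when $3aQ^2u^4\le2$. This holds for $aQ^2\le9$ and $u<0.52$.

(c) Here $\partial_\alpha W=-(\lambda+u^2)\,u(\ln y+1)$, which is positive and increasing because $y<e^{-2}$. Its second derivative is $u[6\ln(1/y)-11-\sigma]$, which is nonnegative by hypothesis. ∎

For $\alpha=0.01$ and $L\ge3.5$, the condition in (c) holds throughout $2\le r\le20$.

Part (b) agrees with the trend reported in Ref. [3], while part (a) is opposite to it. That paper, however, holds $\epsilon=(L-L_{\rm ISCO})/(L_{\rm MBO}-L_{\rm ISCO})$ fixed instead of $L$. We now show that the sign in (a) persists in that convention, for small couplings and many whirls.

As $q\to\infty$ with $0<\epsilon<1$, $\Omega_p$ tends to the frequency of the unstable circular orbit, given by $\Omega^2=u^2F/2$. Take first $f=1-2u-bu^6$ and put $\nu=\Omega^{2/3}=u+bu^6+O(b^2)$. The relation $\lambda=u^2G/F$ gives $L=L_0+bL_1+O(b^2)$, where
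$$L_0(\nu)=(\nu-3\nu^2)^{-1/2},\qquad L_1(\nu)=\tfrac12L_0^3\,\nu^6(4-11\nu).$$
Both thresholds are minima, so at $b=0$ their derivatives are $\partial_bL_{\rm ISCO}=L_1(1/6)$ and $\partial_bL_{\rm MBO}=1/512$. At fixed $\epsilon$,

$$\frac{dL_0}{d\nu}\,\frac{d\nu}{db}=(1-\epsilon)L_1(\tfrac16)+\frac{\epsilon}{512}-L_1(\nu),\qquad \tfrac16<\nu<\tfrac14 .\tag{19}$$

On this range, $L_0$ and $\nu^6(4-11\nu)$ are increasing and convex. Convexity of the first gives $\epsilon\le12(\nu-\frac16)$. The tangent to the second at $\nu=1/6$ gives
$$L_1(\nu)-L_1(\tfrac16)\ge\frac{804\sqrt3}{6^6}\Big(\nu-\frac16\Big)\ge\frac{67\sqrt3}{6^6}\,\epsilon>\frac{\epsilon}{512}.$$
Hence $d\nu/db<0$. By continuity, for each $\epsilon$ the limiting whirl frequency decreases with $a$ whenever $Q\ne0$, $\alpha\ge0$ and $b$ are sufficiently small.

Physically, the EH term adds a short-range attraction. A prescribed amount of precession is then reached farther from the black hole, where the orbital motion is slower.

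## V. Conclusion

We have established when a zoom–whirl label determines an orbit of the EH–PFDM black hole. In the ranges of Sec. II B, and for every $a\ge0$, the outcome is as follows.

| | Fixed $L$ | Fixed $E$ |
|---|---|---|
| $\alpha>0$ | unique | unique under (14); for small $\alpha$, fails at some $E$ near 1 |
| $\alpha=0$ | unique | unique |
| $\alpha<0$ | fails for some $L$ | fails for some $E$ |

The failures occur within a single well and come from the logarithmic dark matter term. They are therefore distinct from the double-well multiplicity of Ref. [12]. For inner orbits with fixed label and angular momentum, the EH correction moves the periapsis outward and lowers the peak carrier frequency.

The charge bounds and the constants in (14) are sufficient conditions, and we do not claim that they are sharp. In particular, the exact energy at which uniqueness is lost for $\alpha>0$ remains open. Our radiation results concern the carrier frequency of geodesic kludge waveforms. They do not address the strain amplitude or radiation reaction. The proof of Lemma 4 does not use the form of $f$, so the method can be tried on other static black holes.
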